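\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}

\newcommand{\bk}{{\mathbf k}}
\newcommand{\bj}{{\mathbf j}}
\newcommand{\bn}{{\mathbf n}}
\newcommand{\bx}{{\mathbf x}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\E}{{\mathbf E}}
\newcommand{\PP}{{\mathbf P}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cZ}{{\mathcal Z}}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\weak}{\rightharpoonup}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title{A short proof of the small Rossby number limit for the randomly forced
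quasi-geostrophic equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kuksin and Maiocchi proved that, on a torus with a typical ratio of periods,
the stationary distribution of actions for the equation
$$
(-\Delta+K)\psi_t-\rho J(\psi,\Delta\psi)-\beta\psi_x=
\langle\text{random force}\rangle-\kappa\Delta^2\psi+\Delta\psi
$$
converges, as $\beta\to\infty$ and uniformly in $\kappa\in(0,1]$, to that for
an effective equation. We prove their theorem by a direct estimate. The
effective equation is driven by a rotation of the given noise, and the two
solutions are subtracted. The linear part of the equation for the difference
is a damped rotation, and the forcing is small by a Riemann--Lebesgue
argument. This gives mean-square convergence which is uniform in time and in
$\kappa$, and the theorem follows on letting the time go to infinity.
\end{abstract}

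\section{Introduction}\label{s1}
\subsection{Equations}\label{s1.1}

Fix $L>0$, $K\ge0$ and $\rho>0$. The subject of this note is the damped and
randomly forced quasi-geostrophic (or Hasegawa--Mima) equation
\begin{equation}\label{QG}
(-\Delta+K)\psi_t-\rho J(\psi,\Delta\psi)-\beta\psi_x=
\frac{d}{dt}\sum_{\bk\in\Z^2_*}d_\bk W_\bk(t)e^{i\bk_L\cdot\bx}
-\kappa\Delta^2\psi+\Delta\psi
\end{equation}
for a real function $\psi(t,\bx)$ with zero mean value in
$\bx=(x,y)\in\R/2\pi L\Z\times\R/2\pi\Z$. Here $\beta>0$, $0<\kappa\le1$,
$J(f,g)=f_xg_y-f_yg_x$, $\Z^2_*=\Z^2\setminus\{0\}$ and $\bk_L=(k_x/L,k_y)$.
The real and imaginary parts of the processes $W_\bk$ are standard Wiener
processes, independent except for the relations $W_{-\bk}=\overline{W_\bk}$.
We call such a family a \emph{standard noise}. The numbers $d_\bk=d_{-\bk}$
are real and non-zero. We put
$$
b_\bk=\frac{d_\bk}{K+|\bk_L|^2}\,,\qquad
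B_p=2\sum_{\bk}|\bk_L|^{2p}b_\bk^2\,,
$$
and assume throughout that $B_2<\infty$. This is the setting of \cite{KM}.
Small Rossby numbers correspond to large $\beta$.

For $\psi=\sum v_\bk e^{i\bk_L\cdot\bx}$ the equation becomes
\begin{equation}\label{veq}
dv_\bk=\big(-i\beta\la_\bk v_\bk+P_\bk(v)-\gamma_\bk v_\bk\big)dt+b_\bk\,dW_\bk,
\qquad P_\bk(v)=\sum_{\bj+\bn=\bk}c_{\bj\bn}v_\bj v_\bn,
\end{equation}
where, with $\bj\times\bn=j_xn_y-j_yn_x$,
$$
\la_\bk=-\frac{k_x/L}{K+|\bk_L|^2}\,,\qquad
\gamma_\bk=\frac{\kappa|\bk_L|^4+|\bk_L|^2}{K+|\bk_L|^2}\,,\qquad
c_{\bj\bn}=\frac{\rho\,|\bn_L|^2\,(\bj_L\times\bn_L)}{K+|\bj_L+\bn_L|^2}\,.
$$
The viscosity will enter the averaging argument only through the symmetry of
$\gamma_\bk$ and the $\kappa$-independent bounds
\begin{equation}\label{gamma}
0<\gamma_*:=\min_{\bj}\frac{|\bj_L|^2}{K+|\bj_L|^2}\le\gamma_\bk\le1+|\bk_L|^2 .
\end{equation}

Let $h^s$ be the space of sequences $v=(v_\bk)$, $v_{-\bk}=\bar v_\bk$, for
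which $|v|_{h^s}^2=\sum|\bk_L|^{2s}|v_\bk|^2$ is finite. The phase space is
$h^2$. The \emph{actions} of $v\in h^s$ form the vector
$I(v)=(\frac12|v_\bk|^2)$, which belongs to the space $h^s_I$ with the norm
$|I|_{h^s_I}=2\sum|\bk_L|^{2s}|I_\bk|$.

\subsection{Effective equation and main results}\label{s1.2}

The monomial $v_\bj v_\bn$ in $P_\bk$ is \emph{resonant} if the number
$\omega_{\bj\bn}=\la_\bj+\la_\bn-\la_{\bj+\bn}$ is zero. The \emph{effective
equation} keeps only these monomials:
\begin{equation}\label{eff}
du_\bk=\big(R_\bk(u)-\gamma_\bk u_\bk\big)dt+b_\bk\,dW_\bk,\qquad
R_\bk(u)=\sum_{\bj+\bn=\bk,\ \omega_{\bj\bn}=0}c_{\bj\bn}u_\bj u_\bn .
\end{equation}
Let $\cZ$ be the set of pairs $(L,K)$ such that $\omega_{\bj\bn}=0$ for some
$\bj,\bn$ with $j_xn_x(j_x+n_x)\ne0$. We prove the main theorem of Kuksin and
Maiocchi \cite{KM}, with explicit constants in its last assertion.
\medskip

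\noindent
{\bf Theorem 1.} {\it Assume that $(L,K)\notin\cZ$, and let $s<2$. Then
eq.~\eqref{eff} has exactly one stationary measure $\mu^0$, and the following
holds.

\noindent
{\rm i)} Eq.~\eqref{veq} has exactly one stationary measure $\mu^\beta$, and,
for the Lipschitz-dual distance between measures on $h^s_I$,
$$
\lim_{\beta\to\infty}\ \sup_{0<\kappa\le1}\
\dist(I\circ\mu^\beta,\,I\circ\mu^0)=0 .
$$

\noindent
{\rm ii)} If $v^\beta$ solves \eqref{veq} with $\beta$-independent initial
data in $h^2$, then, weakly in $h^s_I$,
$$
\lim_{\beta\to\infty}\lim_{t\to\infty}\cD\big(I(v^\beta(t))\big)=I\circ\mu^0 .
$$

\noindent
{\rm iii)} For every $p$ with $B_p<\infty$ and every $\kappa\in(0,1]$,
$$
\int e^{\eps_p|u|^2_{h^p}}\,\mu^0(du)\le e,\qquad\text{where}\quad
\eps_p=\gamma_*/B_p .
$$}

The other averaging result of \cite{KM}, which concerns the initial-value
problem, is contained in Theorem~\ref{t.ivp} below.

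The proof in \cite{KM} follows Khasminskii's scheme \cite{Kha}, as adapted in
\cite{KM13}. The laws of solutions are shown to be tight in a space of
trajectories. The non-resonant terms are removed by means of a partition of
the time interval and a resonant Kronecker--Weyl theorem. The limit is then
identified through a martingale problem and the Yamada--Watanabe theorem.
Stationary measures require a second compactness argument and a mixing theorem
for finite-dimensional diffusions, and the uniformity in $\kappa$ is obtained
by contradiction. We know of no other proof of Theorem~1. Convergence in law
is proved for other classes of equations in \cite{HKM}, and for other models
of rotating fluids in \cite{FM,LLM}. Huang and Kuksin \cite{HK} show, for
Ginzburg--Landau and wave equations with a fixed dissipation, that such
convergence is uniform in time when the effective equation is mixing.

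Here all the steps just listed are replaced by two elementary estimates. In
the variables $a_\bk=e^{i\beta\la_\bk t}v_\bk$, eq.~\eqref{veq} is the
effective equation with another standard noise and an additional oscillating
drift $F$. Let $u$ solve the effective equation \emph{with that same noise},
and put
$$
r_\bk(t)=\int_0^te^{-\gamma_\bk(t-\tau)}F_\bk(\tau)\,d\tau .
$$
Lemma~\ref{l.stab} bounds $a-u$ in terms of $r$. No factor growing with time
appears, since $R$ acts on pairs of modes by skew-Hermitian matrices.
Lemma~\ref{l.osc} says that $r$ is small, and is proved by shifting the
integration variable by half a period. Both estimates are uniform in $t\ge0$
and in $\kappa$, so neither the stationary measures nor the uniformity in
$\kappa$ need a separate averaging argument. The method relies on the
triangular form of \eqref{eff}, that is, on the hypothesis $(L,K)\notin\cZ$.

The effective equation and its triangular form are due to \cite{KM}; we repeat
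the short computation. Subtracting an exponentially weighted integral of the
oscillating terms is Bogolyubov's classical device \cite{BM}, and correctors
truncated in frequency were used for PDEs by Schochet \cite{Sch}. For the
deterministic $\beta$-plane equation, Al-Jaboori and Wirosoetisno \cite{AW}
used such weighted integrals to bound the non-zonal part of the flow at large
times.

Theorem~1 also includes the fact that \eqref{veq} is mixing for fixed $\beta$
and $\kappa$. In \cite{KM} this is taken without proof from the theory of the
2d Navier--Stokes equations \cite{KS}. To be self-contained we prove it in
Section~\ref{s5}, which is independent of the averaging. Apart from textbook
probability and analysis, the only result we quote is the well-posedness
theorem stated in Section~\ref{s2.1}.
\medskip

\noindent
{\bf Notation and Agreement.} {\it Random variables.} We write $\cD(\xi)$ for
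the law of $\xi$ and put $\|\xi\|_m=(\E|\xi|^m)^{1/m}$. Initial data $z\in h^2$
are non-random. The image of a measure $\mu$ under $I$ is $I\circ\mu$, and
$\dist(\mu,\nu)$ is the supremum of $|\int f\,d\mu-\int f\,d\nu|$ over
$1$-Lipschitz $f$ with $|f|\le1$. This distance metrizes the weak convergence
$\weak$.

\noindent
{\it Products.} For $a,b\in\C$ we put $a\cdot b=\mathrm{Re}\,\bar ab$, and
$\langle\cdot,\cdot\rangle$ is the $L^2$ product for the normalised Lebesgue
measure on the torus. A component with the index $\bk=0$ is understood to be
zero.

\noindent
{\it Constants.} Constants $C$ may depend on $L,K,\rho$, $(b_\bk)$,
$|z|_{h^2}$, $s$ and on their subscripts. Except in the well-posedness
statement and in Section~\ref{s5}, they do not depend on $\beta$, $\kappa$ or
$t$.

\section{Preliminaries}\label{s2}
\subsection{A priori estimates}\label{s2.1}

The energy and the enstrophy,
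$$
Q_1(v)=\sum(K+|\bk_L|^2)|v_\bk|^2,\qquad
Q_2(v)=\sum|\bk_L|^2(K+|\bk_L|^2)|v_\bk|^2,
$$
are equivalent to $|v|^2_{h^1}$ and $|v|^2_{h^2}$, respectively.

Well-posedness is a special case of \cite[Theorem~2.4]{CM}, which gives the
following. Let $\cA$ be a positive self-adjoint operator and $\cL$ a bounded
operator in a separable Hilbert space $H$, and let $V=D(\cA^{1/2})$. Let
$V\subset Y\subset H$ be a Banach space with $|u|_Y^2\le C|u|_H|u|_V$. Let
$\cB:V\times V\to V'$ be continuous and bilinear, with $(\cB(u,v),v)=0$ and
$|(\cB(u,v),w)|\le C|u|_Y|v|_V|w|_Y$. Then the equation
$du+(\cA u+\cB(u,u)+\cL u)dt=d\mathcal W$, where $\mathcal W$ is an $H$-valued
Wiener process, has for each $u(0)\in H$ a unique adapted solution with
trajectories in $C(\R_+;H)\cap L^2_{loc}(\R_+;V)$.

For \eqref{veq} we take $H=h^2$ with the norm $Q_2^{1/2}$,
$\cA=\diag(\gamma_\bk)$, $\cL=\diag(i\beta\la_\bk)$, $V=h^3$ and, in terms of
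stream functions,
$$
|\psi|_Y=|\Delta\psi|_{L^4},\qquad
(\cB(\psi_1,\psi_2),\psi_3)=\rho\langle J(\psi_1,\Delta\psi_2),\Delta\psi_3\rangle .
$$
The hypotheses follow from integration by parts and the inequalities of
H\"older and Ladyzhenskaya. So \eqref{veq} defines a Markov process in $h^2$.

Consider a form $Q(v)=\sum q_\bk|v_\bk|^2$ with $q_\bk=q_{-\bk}\ge0$. If the
rotation and the nonlinearity conserve it, then It\^o's formula reads
\begin{equation}\label{bal}
dQ(v)=2\sum q_\bk\big(b_\bk^2-\gamma_\bk|v_\bk|^2\big)dt+dM,\qquad
M(t)=2\sum q_\bk b_\bk\int_0^t v_\bk\cdot dW_\bk .
\end{equation}
The next lemma is the usual consequence (cf.\ \cite{KS}). It will serve for
both \eqref{veq} and \eqref{eff}.

\begin{lemma}\label{l.ap}
Let a process $v$ with $v(0)=z$ satisfy \eqref{bal}. Let $S\in(0,\infty)$ be
such that $S\ge2\sum q_\bk b_\bk^2$, and put $\eps=\gamma_*/S$. Then for all
$t\ge0$
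\begin{gather}
\E\,e^{\eps Q(v(t))}\le e+e^{\eps Q(z)-\gamma_*t},\label{ap1}\\
Q(v(t))+\gamma_*\int_0^tQ(v)\,d\tau\le Q(z)+St+\xi,\label{ap2}
\end{gather}
where $\xi\ge0$ is a random variable with $\PP\{\xi>\alpha\}\le e^{-\eps\alpha}$
for all $\alpha>0$.
\end{lemma}

\begin{proof}
The terms with indices $\pm\bk$ coincide. Hence $4q_\bk b_\bk^2\le S$, and
$$
d\langle M\rangle=8\sum q_\bk^2b_\bk^2|v_\bk|^2dt\le2SQ\,dt .
$$
The drift of $Q$ is at most $S-2\gamma_*Q$. So the drift of $f=e^{\eps Q}$ is
at most $\gamma_*f(1-\eps Q)\le\gamma_*(e-f)$, where we used that
$(2-\alpha)e^\alpha\le e$. Thus $e^{\gamma_*t}(f-e)$ is a local
supermartingale, bounded below on bounded time intervals, and \eqref{ap1}
follows. Since $\frac\eps2\langle M\rangle\le\gamma_*\int_0^tQ\,d\tau$,
relation \eqref{ap2} holds with $\xi=\sup_t(M-\frac\eps2\langle M\rangle)$.
The bound on the tail of $\xi$ is the maximal inequality for the
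supermartingale $\exp(\eps M-\frac{\eps^2}2\langle M\rangle)$.
\end{proof}

Solutions of \eqref{veq} satisfy \eqref{bal} with $Q=Q_2$, by It\^o's formula
for the squared norm in $H$, and we may take $S=KB_1+B_2$. Therefore, for all
$m,T>0$,
\begin{equation}\label{mom}
\sup_{t\ge0}\E|v(t)|_{h^2}^m\le C_m,\qquad
\E\sup_{t\le T}|v(t)|_{h^2}^m\le C_{m,T}.
\end{equation}

By the Bogolyubov--Krylov theorem, a Feller process in a metric space has a
stationary measure if, for some initial point, its laws at the times $t\ge0$
form a tight family. We will apply this to $h^2$, given either the distance of
$h^1$ or the topology of coordinatewise convergence. In both cases the Borel
sets are the usual ones and closed balls of $h^2$ are compact, so
\eqref{mom} provides the tightness.

\begin{theorem}\label{t.mix}
For any $\beta>0$ and $\kappa\in(0,1]$, eq.~\eqref{veq} has exactly one
stationary measure $\mu^\beta$. For every solution with $v(0)\in h^2$ and
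every $s<2$ we have $\cD(v(t))\weak\mu^\beta$ in $h^s$ as $t\to\infty$.
\end{theorem}

The proof is in Section~\ref{s5}. We also record two bounds for high modes. If
$s<2$, then for any $N>0$
\begin{equation}\label{tail}
|v|_{h^s}^2\le\sum_{|\bk_L|\le N}|\bk_L|^{2s}|v_\bk|^2+N^{2s-4}|v|_{h^2}^2 .
\end{equation}
If $\bj+\bn=\bk$, then $\bj_L\times\bn_L=\bj_L\times\bk_L$, whence
$|c_{\bj\bn}|\le C|\bj_L||\bn_L|^2$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{Ptail}
\sum_{\bj+\bn=\bk,\ |\bj_L|\ge N}|c_{\bj\bn}v_\bj v_\bn|\le CN^{-1}|v|_{h^2}^2 .
\end{equation}
With $N=\min(1,1/L)$ this gives $|P_\bk(v)|+|R_\bk(v)|\le C|v|^2_{h^2}$.

\subsection{Three-wave resonances}\label{s2.2}

From here to the end of Section~\ref{s4} we assume that $(L,K)\notin\cZ$. Put
$$
\bk'=(k_x,-k_y),\qquad\bk''=(0,2k_y),\qquad
[u]_\bk=\begin{pmatrix}u_\bk\\u_{\bk'}\end{pmatrix}\in\C^2,
$$
and note that $\gamma_{\bk'}=\gamma_\bk$.

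\begin{lemma}\label{l.res}
If $k_xk_y=0$, then $R_\bk=0$. If $k_xk_y\ne0$, then
$$
[R(u)]_\bk=G_\bk(u_{\bk''})\,[u]_\bk,\qquad
G_\bk(\zeta)=A_\bk\begin{pmatrix}0&\zeta\\-\bar\zeta&0\end{pmatrix},\qquad
A_\bk=\frac{2\rho k_xk_y(4k_y^2-|\bk_L|^2)}{L(K+|\bk_L|^2)}\,.
$$
The matrix $G_\bk(\zeta)$ is skew-Hermitian, is $\R$-linear in $\zeta$, and
has norm $|A_\bk\zeta|$.
\end{lemma}

\begin{proof}
Let $\bj+\bn=\bk$ and $\omega_{\bj\bn}=0$. Suppose first that $k_x=0$. Then
$n_x=-j_x$ and $\la_\bn=-\la_\bj$, so either $j_x=n_x=0$ or $|\bj_L|=|\bn_L|$.
In both cases $c_{\bj\bn}+c_{\bn\bj}=0$. Hence $R_\bk=0$.

Now let $k_x\ne0$. As $(L,K)\notin\cZ$, one of $j_x,n_x$ vanishes, say $j_x$.
Then $n_x=k_x$ and $\la_\bn=\la_\bk$, so $n_y=\pm k_y$. Since $\bj\ne0$, this
forces $k_y\ne0$, $\bn=\bk'$ and $\bj=\bk''$, and this pair is indeed
resonant. So $R_\bk=0$ if $k_y=0$, and otherwise
$R_\bk(u)=A_\bk u_{\bk''}u_{\bk'}$ with
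$A_\bk=c_{\bk''\bk'}+c_{\bk'\bk''}$. Replacing $\bk$ by $\bk'$ changes the
signs of $A_\bk$ and of $\bk''$, which gives the second row of the matrix.
\end{proof}

\section{Averaging for equation \eqref{veq}}\label{s3}
\subsection{Stability of the effective equation}\label{s3.1}

We compare \eqref{eff} with its perturbation by a locally integrable random
drift $F$:
\begin{equation}\label{pert}
da_\bk=\big(R_\bk(a)-\gamma_\bk a_\bk+F_\bk(t)\big)dt+b_\bk\,dW_\bk .
\end{equation}

\begin{lemma}\label{l.stab}
Let $u$ and $a$ solve \eqref{eff} and \eqref{pert} with the same noise, and
let $\E|u(t)|_{h^2}^4+\E|a(t)|_{h^2}^4\le D$ for all $t\ge0$. Put
$$
r_\bk(t)=e^{-\gamma_\bk t}\big(a_\bk(0)-u_\bk(0)\big)
+\int_0^te^{-\gamma_\bk(t-\tau)}F_\bk(\tau)\,d\tau
$$
and $\theta_\bk(t)=\|r_\bk(t)\|_4+\|r_{\bk'}(t)\|_4+\|r_{\bk''}(t)\|_4$. Then
$$
\|a_\bk(t)-u_\bk(t)\|_2\le\theta_\bk(t)
+C_{\bk,D}\int_0^te^{-\gamma_*(t-\tau)}\theta_\bk(\tau)\,d\tau .
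$$
\end{lemma}

\begin{proof}
The noise and $F$ drop out of the equation for $w=a-u-r$:
$$
\dot w_\bk=-\gamma_\bk w_\bk+R_\bk(a)-R_\bk(u),\qquad w(0)=0 .
$$
If $k_xk_y=0$, then $w_\bk\equiv0$ by Lemma~\ref{l.res}, and we are done. Let
$k_xk_y\ne0$. The previous case gives $a_{\bk''}=u_{\bk''}+r_{\bk''}$, so
$$
\frac d{dt}[w]_\bk=\big(G_\bk(u_{\bk''})-\gamma_\bk\big)[w]_\bk
+G_\bk(u_{\bk''})[r]_\bk+G_\bk(r_{\bk''})[a]_\bk .
$$
Since $G_\bk$ is skew-Hermitian, the propagator of the homogeneous equation
from time $\tau$ to time $t$ is $e^{-\gamma_\bk(t-\tau)}$ times a unitary
matrix. By Duhamel's formula,
$$
|w_\bk(t)|\le|A_\bk|\int_0^te^{-\gamma_*(t-\tau)}
\Big(|u_{\bk''}|\,\big|[r]_\bk\big|+|r_{\bk''}|\,\big|[a]_\bk\big|\Big)d\tau .
$$
It remains to take the norm $\|\cdot\|_2$ and to apply the inequalities of
Minkowski and H\"older.
\end{proof}

\begin{lemma}\label{l.eff}
For each $z\in h^2$, eq.~\eqref{eff} has a unique strong solution $u$ with
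$u(0)=z$, and $u$ satisfies \eqref{mom}. The equation has exactly one
stationary measure $\mu^0$. This measure satisfies assertion {\rm iii)} of
Theorem~{\rm1}, and $\cD(u(t))\weak\mu^0$ in $h^s$ as $t\to\infty$, for any
$s<2$.
\end{lemma}

\begin{proof}
By Lemma~\ref{l.res}, the modes with $k_xk_y=0$ are Ornstein--Uhlenbeck
processes. Given these, every other pair $[u]_\bk$ solves a linear equation
with continuous coefficients and additive noise. So the solution exists and is
unique, and each $u_\bk(t)$ depends continuously on at most three coordinates
of $z$.

Let $B_p<\infty$. As $G_\bk$ is skew-Hermitian, $R$ conserves the form
$Q(u)=\sum_{|\bk_L|\le N}|\bk_L|^{2p}|u_\bk|^2$. So Lemma~\ref{l.ap} applies
with $S=B_p$ and $\eps=\eps_p$. Taking $p=2$ and $N\to\infty$, we get
\eqref{mom} for $u$. The process is Feller for the coordinatewise convergence,
so it has a stationary measure.

Let $\mu$ be any stationary measure. By \eqref{ap1}, for all $n,t>0$,
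$$
\int\min\big(n,e^{\eps_pQ}\big)\,d\mu\le
\int\min\big(n,\,e+e^{\eps_pQ-\gamma_*t}\big)\,d\mu .
$$
Sending $t$, then $n$, and then $N$ to infinity, we obtain iii) for $\mu$.

Let $a$ be a stationary solution of \eqref{eff} with the law $\mu$, driven by
the same noise as $u$. Its moments in $h^2$ are finite by iii).
Lemma~\ref{l.stab} with $F=0$ gives
$\|a_\bk(t)-u_\bk(t)\|_2\le C_\bk(1+t)e^{-\gamma_*t}$, and then
$\E|a(t)-u(t)|^2_{h^s}\to0$ by \eqref{tail}. Thus $\cD(u(t))\weak\mu$. In
particular, $\mu$ is unique.
\end{proof}

\subsection{Averaging for the initial-value problem}\label{s3.2}

Let $v$ solve \eqref{veq} with $v(0)=z\in h^2$. We pass to the interaction
representation:
$$
a_\bk(t)=e^{i\beta\la_\bk t}v_\bk(t),\qquad
W^\beta_\bk(t)=\int_0^te^{i\beta\la_\bk\tau}\,dW_\bk(\tau).
$$
Then $I(a)=I(v)$, and $a$ satisfies \eqref{mom}. Since $\la_{-\bk}=-\la_\bk$,
L\'evy's characterisation shows that $W^\beta$ is a standard noise. The
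process $a$ solves \eqref{pert} with this noise and with
\begin{equation}\label{F}
F_\bk(t)=\sum_{\bj+\bn=\bk,\ \omega_{\bj\bn}\ne0}
c_{\bj\bn}\,e^{-i\beta\omega_{\bj\bn}t}\,a_\bj(t)a_\bn(t).
\end{equation}
Let $u$ be the solution of \eqref{eff} with the noise $W^\beta$ and with
$u(0)=z$. Its law does not depend on $\beta$.

\begin{theorem}\label{t.ivp}
For any $s<2$ and $T>0$,
\begin{gather}
\sup_{t\ge0}\E|a(t)-u(t)|^2_{h^s}+\E\sup_{t\le T}|a(t)-u(t)|^2_{h^s}\to0,
\label{conv}\\
\sup_{t\ge0}\E\big|I(v(t))-I(u(t))\big|_{h^s_I}
+\E\sup_{t\le T}\big|I(v(t))-I(u(t))\big|_{h^s_I}\to0\label{convI}
\end{gather}
as $\beta\to\infty$, uniformly in $\kappa\in(0,1]$. In particular, the
Lipschitz-dual distance between the laws of $I(v(\cdot))$ and $I(u(\cdot))$
in $C([0,T];h^s_I)$ tends to zero uniformly in $\kappa$.
\end{theorem}

The theorem rests on the following lemma, which is proved in
Section~\ref{s4}.

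\begin{lemma}\label{l.osc}
Let $F$ be given by \eqref{F}. Then for each $\bk$
$$
\sup_{0<\kappa\le1}\ \sup_{t\ge0}\
\Big\|\int_0^te^{-\gamma_\bk(t-\tau)}F_\bk(\tau)\,d\tau\Big\|_4\to0
\quad\text{as}\quad\beta\to\infty .
$$
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{t.ivp}]
Put $\delta=a-u$, so that $\delta(0)=0$. All limits below are uniform in
$\kappa$. By Lemmas~\ref{l.stab} and \ref{l.osc},
$\sup_{t\ge0}\|\delta_\bk(t)\|_2\to0$ for each $\bk$. The equation for
$\delta_\bk$ contains no noise, and $\|\dot\delta_\bk\|_2\le C_\bk$ by
\eqref{gamma}, \eqref{mom} and \eqref{Ptail}. So we also have
$$
\E\sup_{t\le T}|\delta_\bk(t)|^2\le
2\int_0^T\|\delta_\bk\|_2\,\|\dot\delta_\bk\|_2\,dt\to0 .
$$
By \eqref{tail} and \eqref{mom}, the upper limit of the expression in
\eqref{conv} is at most $C_TN^{2s-4}$ for every $N$. Hence it is zero.
Relation \eqref{convI} follows from \eqref{conv} and \eqref{mom}, since
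$|I(a)-I(u)|_{h^s_I}\le|a-u|_{h^s}(|a|_{h^s}+|u|_{h^s})$.
\end{proof}

\subsection{Averaging for stationary measures}\label{s3.3}

\begin{proof}[Proof of Theorem~{\rm1}]
The measures $\mu^\beta$ and $\mu^0$ exist and are unique by
Theorem~\ref{t.mix} and Lemma~\ref{l.eff}, and the lemma also gives iii). Take
$v$ and $u$ as in Section~\ref{s3.2}, with $z=0$. As $t\to\infty$, their laws
converge in $h^s$ to $\mu^\beta$ and $\mu^0$. The map $I:h^s\to h^s_I$ is
continuous, so
\begin{align*}
\dist(I\circ\mu^\beta,I\circ\mu^0)
&=\lim_{t\to\infty}\dist\big(\cD(I(v(t))),\cD(I(u(t)))\big)\\
&\le\sup_{t\ge0}\E\big|I(v(t))-I(u(t))\big|_{h^s_I}.
\end{align*}
Now \eqref{convI} gives i). By Theorem~\ref{t.mix} the inner limit in ii) is
$I\circ\mu^\beta$, so ii) follows from i).
\end{proof}

\section{Proof of Lemma~\ref{l.osc}}\label{s4}

By \eqref{Ptail} and \eqref{mom}, the terms of \eqref{F} with $|\bj_L|\ge N$
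together contribute at most $C/N$ to the norm in question. Only finitely many
terms remain, and $N$ is arbitrary. So it suffices to treat a single term
$e^{-i\beta\omega\tau}g(\tau)$, where $g=a_\bj a_\bn$ and
$\omega=\omega_{\bj\bn}\ne0$. The constants below depend on $\bj$ and $\bn$.

By \eqref{gamma}, \eqref{mom} and \eqref{Ptail}, the drift of $a_\bj$ is
bounded in the norm $\|\cdot\|_8$. Its martingale part is
$b_\bj W^\beta_\bj$. Hence
$\|a_\bj(\tau+\sigma)-a_\bj(\tau)\|_8\le C\sqrt\sigma$ for $0\le\sigma\le1$,
and the same is true for $a_\bn$. By H\"older's inequality,
\begin{equation}\label{g}
\|g(\tau)\|_4\le C,\qquad\|g(\tau+\sigma)-g(\tau)\|_4\le C\sqrt\sigma .
\end{equation}

Fix $t$. Put $\phi(\tau)=e^{-\gamma_\bk(t-\tau)}g(\tau)$ for $\tau\in[0,t]$,
and $\phi=0$ elsewhere. Let $\sigma=\pi/(\beta|\omega|)$, where $\beta$ is so
large that $\sigma\le1$. A shift by $\sigma$ changes the sign of
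$e^{-i\beta\omega\tau}$. Therefore
$$
\int_\R e^{-i\beta\omega\tau}\phi(\tau)\,d\tau=
\frac12\int_\R e^{-i\beta\omega\tau}\big(\phi(\tau)-\phi(\tau+\sigma)\big)d\tau .
$$
If both $\tau$ and $\tau+\sigma$ lie in $[0,t]$, then \eqref{g} and
\eqref{gamma} give
$$
\|\phi(\tau)-\phi(\tau+\sigma)\|_4
=e^{-\gamma_\bk(t-\tau-\sigma)}\|e^{-\gamma_\bk\sigma}g(\tau)-g(\tau+\sigma)\|_4
\le C\sqrt\sigma\,e^{-\gamma_*(t-\tau-\sigma)} .
$$
The set of $\tau$ for which exactly one of the two points lies in $[0,t]$ has
measure at most $2\sigma$, and on this set the norm is at most $C$. So
$$
\Big\|\int_0^te^{-\gamma_\bk(t-\tau)}e^{-i\beta\omega\tau}g(\tau)\,d\tau\Big\|_4
\le C\sqrt\sigma=C'\beta^{-1/2}
$$
for all $t$ and $\kappa$, and the lemma follows.\qed

\section{Proof of Theorem~\ref{t.mix}}\label{s5}

Here $\beta$ and $\kappa$ are fixed, and constants may depend on them. Steps~1
and~2 are the Foias--Prodi estimate \cite{FP} and the asymptotic coupling by a
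feedback control, as in \cite{Hai,GMR}; see \cite{BCF} for a recent
application to Hasegawa--Mima equations. That such couplings imply convergence
of transition probabilities is a result of Kulik and Scheutzow \cite{KuS}.
Steps~3 and~4 prove this directly in our case. They combine a zero--one law in
the spirit of \cite{BF} with averaging along a sequence of times, an idea used
in \cite{KuS}.
\medskip

\noindent
{\it Step 1: difference of two solutions.} Let $v$ solve \eqref{veq} with
$v(0)=z$. Given $\Lambda\ge0$, choose $N$ such that
$\kappa|\bk_L|^4\ge2\Lambda(K+|\bk_L|^2)$ for $|\bk_L|>N$, and let $\Pi$ be
the projection on the modes with $|\bk_L|\le N$. Let $\tilde v$ start from
$\tilde z$ and solve \eqref{veq} with the same noise and the additional drift
$\Lambda\Pi(v-\tilde v)$. The system for $(v,\tilde v)$ is covered by the
well-posedness theorem of Section~\ref{s2.1}, applied in $H\times H$.

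Let $\psi,\tilde\psi,\vp$ be the stream functions of $v$, $\tilde v$ and
$w=v-\tilde v$. The two Jacobians differ by
$J(\psi,\Delta\vp)+J(\vp,\Delta\tilde\psi)$, and the second term is orthogonal
to $\vp$. Integration by parts and Ladyzhenskaya's inequality give
$$
|\langle J(\psi,\Delta\vp),\vp\rangle|
=|\langle J(\psi_x,\vp),\vp_x\rangle+\langle J(\psi_y,\vp),\vp_y\rangle|
\le C|v|_{h^2}|w|_{h^1}|w|_{h^2}.
$$
By Young's inequality,
$$
\frac d{dt}Q_1(w)+\kappa|w|_{h^2}^2+2\Lambda Q_1(\Pi w)\le C_0\,Q_2(v)\,Q_1(w),
$$
where $C_0$ does not depend on $\Lambda$, $N$, $z$, $\tilde z$. By the choice
of $N$,
\begin{equation}\label{FP}
Q_1(w(t))\le Q_1(z-\tilde z)\exp\Big(-2\Lambda t+C_0\int_0^tQ_2(v)\,d\tau\Big).
\end{equation}
For $\Lambda=0$ this shows that the process is Feller for the distance of
$h^1$, so a stationary measure exists. From now on let
$2\Lambda=1+C_0S/\gamma_*$, where $S=KB_1+B_2$. If
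$|z|_{h^2},|\tilde z|_{h^2}\le\ell$, then \eqref{FP} and \eqref{ap2} imply
that
\begin{equation}\label{decay}
Q_1(w(t))\le C_\ell\exp(C_0\xi/\gamma_*-t).
\end{equation}

\noindent
{\it Step 2: change of measure.} Let $\PP_z$ be the law in $C(\R_+;h^2)$ of
the solution of \eqref{veq} starting from $z$, and $\E_z$ the corresponding
expectation. Call a Borel set $\Gamma$ of trajectories \emph{asymptotic} if
$X\in\Gamma$ and $|X(t)-\tilde X(t)|_{h^1}\to0$ as $t\to\infty$ imply
$\tilde X\in\Gamma$. We claim that for all such sets
\begin{equation}\label{harn}
\PP_z(\Gamma)\le\tfrac12+C_\ell\,\PP_{\tilde z}(\Gamma)^{1/2}
\qquad\text{if}\quad|z|_{h^2},|\tilde z|_{h^2}\le\ell .
\end{equation}

Indeed, $\tilde v$ solves \eqref{veq} with $W$ replaced by
$W+\int_0^t\eta\,d\tau$, where $\eta_\bk=\Lambda(\Pi w)_\bk/b_\bk$. We regard
$W$ and $\eta$ as real vectors, keeping one index from each pair $\pm\bk$. By
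\eqref{decay} and the bound on the tail of $\xi$, there is $D=D(\ell)$ such
that the stopping time $\sigma=\inf\{t:\int_0^t|\eta|^2d\tau=D\}$ is infinite
with probability at least $1/2$. By Girsanov's theorem,
$\hat W=W+\int_0^{\min(t,\sigma)}\eta\,d\tau$ is a standard noise for the
probability $U\,d\PP$, where
$$
U=\exp\Big(-\int_0^\sigma\eta\cdot dW-\frac12\int_0^\sigma|\eta|^2d\tau\Big),
\qquad\E\,U^{-1}\le e^D .
$$
Let $\hat v$ solve \eqref{veq} with the noise $\hat W$ and
$\hat v(0)=\tilde z$. The estimate \eqref{FP} with $\Lambda=0$ is pathwise, so
$\hat v=\tilde v$ a.s.\ on $\{\sigma=\infty\}$. By \eqref{decay}, the events
$\{v\in\Gamma\}$ and $\{\tilde v\in\Gamma\}$ coincide a.s. Hence
$$
\PP_z(\Gamma)\le\tfrac12+\PP\{\hat v\in\Gamma\}
\le\tfrac12+(\E\,U^{-1})^{1/2}\big(\E\,U{\bf1}_\Gamma(\hat v)\big)^{1/2}
\le\tfrac12+e^{D/2}\,\PP_{\tilde z}(\Gamma)^{1/2}.
$$

\noindent
{\it Step 3: for asymptotic $\Gamma$, the number $\PP_z(\Gamma)$ does not
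depend on $z$.} Otherwise $\PP_z(\Gamma)>0$ and $\PP_{\tilde z}(\Gamma)<1$ for
some $z,\tilde z$. Let $\Gamma_n$ be the set of $X$ such that the trajectory
$t\mapsto X(\max(t-n,0))$ lies in $\Gamma$. This set is asymptotic, and
$X\in\Gamma$ if and only if $X(n+\cdot)\in\Gamma_n$. By the Markov property
and L\'evy's zero--one law,
$$
\PP_{X(n)}(\Gamma_n)\to{\bf1}_\Gamma(X)\quad\text{as}\quad n\to\infty,
$$
a.s.\ for both $\PP_z$ and $\PP_{\tilde z}$. By \eqref{mom}, for large $\ell$
the probabilities
$$
\PP_z\{X\in\Gamma,\ |X(n)|_{h^2}\le\ell\},\qquad
\PP_{\tilde z}\{X\notin\Gamma,\ |X(n)|_{h^2}\le\ell\}
$$
are bounded away from zero uniformly in $n$. So the ball of radius $\ell$
contains points $z_n,\tilde z_n$ with $\PP_{z_n}(\Gamma_n)\to1$ and
$\PP_{\tilde z_n}(\Gamma_n)\to0$. This contradicts \eqref{harn}.
\medskip

\noindent
{\it Step 4: convergence.} Let $f$ be a bounded Lipschitz function on $h^1$.
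We show that for all $z,\tilde z\in h^2$
\begin{equation}\label{forget}
\E_zf(X(t))-\E_{\tilde z}f(X(t))\to0\quad\text{as}\quad t\to\infty .
\end{equation}
Let the difference tend to $\alpha$ along a sequence $t_n\uparrow\infty$. The
functions $f(X(t_n))$ are bounded in $L^2(\PP_z+\PP_{\tilde z})$. By weak
compactness and Mazur's lemma there are finite convex combinations $f_n$ of
the functions $f(X(t_m))$, $m\ge n$, which converge in this space. Passing to
a subsequence, we may assume that they converge almost everywhere. Put
$f_\infty=\limsup f_n$. As $f$ is Lipschitz, all the sets $\{f_\infty>c\}$ are
asymptotic. By Step~3, $f_\infty$ has the same law under $\PP_z$ and
$\PP_{\tilde z}$. Hence $\alpha=\E_zf_\infty-\E_{\tilde z}f_\infty=0$, which
proves \eqref{forget}.

Integrating \eqref{forget} in $\tilde z$ against any stationary measure $\mu$,
we find that $\cD(v(t))\weak\mu$ in $h^1$. So $\mu$ is unique. By \eqref{mom}
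the laws $\cD(v(t))$ are tight in $h^s$ for $s<2$, so the convergence holds in
$h^s$ as well. For random initial data, independent of the noise, it follows
by integration in $z$.\qed

\end{document}
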